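# Chaos, mixed-mode oscillations and strange attractors in the Olsen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Olsen model of the peroxidase–oxidase reaction has mixed-mode oscillations and chaos in the two singular regimes left open by Kuehn and Szmolyan. This holds under explicit inequalities that Olsen's values of the order-one parameters satisfy. We obtain horseshoes of arbitrarily large entropy, coded by numbers of small oscillations, and stable mixed-mode periodic orbits. In another parameter range we prove that the model has strange attractors with SRB measures, for a non-null set of rate constants. The proofs are not computer-assisted.

## 1. Introduction and results

In the scaling of [KS], the Olsen model is

$$
\begin{aligned}
a'&=\mu-\alpha a-aby, & \varepsilon^2x'&=(b-\xi)x-x^2+3aby+\delta,\\
b'&=\varepsilon_b(1-bx-aby),\qquad & \varepsilon^2y'&=\kappa(x^2-y-aby).
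\end{aligned}\tag{1}
$$

The seven parameters are products of powers of the nine rate constants, and every positive choice occurs. Put $\lambda=\varepsilon_b/\varepsilon^2$.

**Previous results.** Olsen [O] observed mixed-mode oscillations (MMOs) and a strange attractor numerically in 1983. Their geometry was studied numerically in [DKO]. Kuehn and Szmolyan [KS] constructed stable relaxation oscillations for $\varepsilon^2\ll\varepsilon_b$, after increasing $\mu$ from Olsen's value. They conjectured mechanisms for MMOs when $\varepsilon_b\ll\varepsilon^2$ and for chaos when $\varepsilon_b\approx\varepsilon^2$.

The survey [K+] restates both problems and expects that computer assistance may be needed. The recent entry–exit theory for reaction networks in [BH] does not cover this model. I know of no earlier proof of MMOs or of chaos in (1), for any parameters. For other systems, see [GWY] on chaotic attractors of relaxation oscillators and [C] on SRB measures for the Rössler flow.

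**Notation.** Assume $P:=\xi\mu/\alpha>1/2$. Let $\psi(p)=2p-\ln p$. For $v>1/2$ define $v^-<1/2$ by $\psi(v^-)=\psi(v)$, and put $\Delta(v)=v-v^-$. Set

$$
y_0=2\mu-\frac\alpha\xi,\qquad x_0=\sqrt{3y_0/2},\qquad \sigma=\xi x_0+\frac{y_0}2-1,\qquad j=\frac{3\kappa}{3\kappa+4x_0},
$$

$$
B_H=-\frac{2\xi\mu}{j}+\xi y_0\Big(1-\frac{2j}3\Big)<0,\qquad d=\frac{\Delta(P)}\xi-\frac1\alpha\ln\frac{\Delta(P)}{P-1/2}.
$$

Our hypothesis on $(\mu,\alpha,\xi,\kappa)$ and a number $\lambda_0>0$ is

$$
P>\tfrac12,\qquad \sigma>0,\qquad \lambda_0d<2|B_H|. \tag{H}
$$

Olsen's rate constants [KS, Table 1] satisfy (H) with $\lambda_0$ equal to his value of $\lambda$:

| | $\lambda$ | $P$ | $\sigma$ | $\lambda d$ | $-2B_H$ |
|---|---|---|---|---|---|
| $k_1=0.16$ (MMOs) | 0.28 | 6.5 | 1.5 | 1.7 | 32 |
| $k_1=0.35$ (chaos) | 2.9 | 3.0 | 1.3 | 7.3 | 31 |

Here $\kappa=k_5/\sqrt{2k_2k_8}\approx0.26$, as the scaling gives. The reciprocal formula is printed in [KS].

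In §3 we construct a curve $\Gamma$, parametrised by $b$, close to the equilibria of the $(a,x,y)$-subsystem. A *turn* is an upward crossing of $z=x+y/\kappa$ through its value on $\Gamma$. Given a small $\rho>0$, a *cycle of type $1^s$* is an orbit arc with four consecutive phases:

1. a spike, in which $z$ reaches order $\varepsilon^{-2}$ and $ab$ falls from $P+O(\rho)$ to $P^-+O(\rho)$;
2. a recovery of $ab$ to about $1/2$;
3. exactly $s$ turns with $|ab-1/2|\le2\rho$;
4. a quiescent phase in which $ab$ climbs back to $P+O(\rho)$.

**Theorem 1 (chaos and MMOs).** Assume (H) and let $\rho$ be small. There are $c,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$ and $0<\lambda\le\lambda_0$, there is a set $\mathcal A$ of at least $c/(\lambda\varepsilon)$ consecutive integers with the following properties.

**(a)** If $0\le\delta\le\exp(-|\ln\varepsilon|^6/\lambda)$, a return map of (1) has a compact invariant set that factors onto the full shift $\mathcal A^{\mathbb Z}$. An orbit with itinerary $(n_i)$ is a concatenation of cycles of types $1^{n_i-1}$. Every periodic itinerary is realised by a periodic orbit. In particular, the return map has topological entropy at least $\ln(c/(\lambda\varepsilon))$.

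**(b)** If $\lambda$ is small enough, depending on $\varepsilon$, then for every $n\in\mathcal A$ there is an open interval of $\delta>0$ for which (1) has an asymptotically stable periodic orbit of type $1^{n-1}$.

**Theorem 2 (strange attractors).** Fix $\alpha,\kappa>0$ and $P>1/2$. For every small $\lambda>0$ there are $\varepsilon_0,D_0>0$ with the following property. Let $\varepsilon<\varepsilon_0$, $\varepsilon_b=\lambda\varepsilon^2$ and $0\le\delta\le D_0\varepsilon^4$, and consider the one-parameter family

$$\xi=\lambda/\gamma,\qquad \mu=\alpha P/\xi .$$

For a set of $\gamma$ of positive Lebesgue measure, (1) has a Hénon-like strange attractor. It carries an ergodic SRB measure with a positive Lyapunov exponent, whose basin has positive volume in $\mathbb R^4$.

Moreover, the set of rate constants in $(0,\infty)^9$ with such an attractor is not Lebesgue null.

Both theorems are asymptotic, like that of [KS], and neither covers Olsen's numerical values of $\varepsilon$ and $\delta$. Theorem 2 requires large $\mu$ and small $\xi$. As usual in a delayed Hopf bifurcation, most of the small oscillations in Theorem 1 are extremely small.

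**Idea.** The variable $u=\varepsilon^2/z$ behaves like the height of a bouncing ball with friction $B=(b-\xi)/\varepsilon^2$. Spikes are bounces. Large positive friction brings the ball nearly to rest. The friction then drifts to negative values, and the ball takes off again. Orbits that make one more small bounce separate from those that escape, as anticipated in [KS, §8]. This gives Theorem 1. For Theorem 2 we show that the bounce-to-bounce map has an explicit planar limit, and we find a homoclinic tangency of that limit.

## 2. Coordinates

Put

$$p=ab,\quad B=\frac{b-\xi}{\varepsilon^2},\quad z=x+\frac y\kappa,\quad w=\frac{x^2}y,\quad \chi=2p-1-\frac{\varepsilon^2B}\kappa .$$

Then (1) becomes exactly

$$
\begin{aligned}
p'&=b\mu-\alpha p-bpy+\varepsilon^2(p/b)B', & B'&=\lambda(1-bx-py),\\
\varepsilon^2w'&=2x(3p-w)+\kappa w(1+p-w)+2w(\varepsilon^2B+\delta/x),\quad & \varepsilon^2z'&=\varepsilon^2Bz+\chi y+\delta .
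\end{aligned}\tag{2}
$$

While $\varepsilon^2|B|+\delta/x$ is small, $w$ cannot leave a fixed compact subinterval of $(0,\infty)$ whose interior contains the range of $3p$ and of $1+p$.

As functions of $(z,w)$, we have $x=\sqrt{wy}$, $y\asymp z^2/(1+z)$ and

$$
\mathrm d\ln y=(1+J)\,\mathrm d\ln z-J\,\mathrm d\ln w,\qquad J=\frac{x}{x+2y/\kappa}\in(0,1). \tag{3}
$$

The function $m=y/z^2$ extends analytically to $z=0$, with value $1/w$. The function $\eta=y/z$ extends analytically in $z^{-1/2}$ to $z=\infty$, with value $\kappa$.

**Flights.** For bounded $z$, the variable $u=\varepsilon^2/z$ satisfies

$$
u'=-(B+\delta u/\varepsilon^4)u-\chi m,\qquad p'=\alpha(P-p)+O\big(z+\varepsilon^2(1+|B|)\big),\qquad B'=\lambda(1+O(z)), \tag{4}
$$

with $m\asymp1$.

**Spikes.** For $z$ bounded below, put $Z=\varepsilon^2z$ and $\mathrm d\tau=y\,\mathrm dt$. As $\varepsilon$, $\varepsilon^2B$ and $\delta$ tend to $0$,

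$$
Z_\tau=2p-1+o(1),\quad p_\tau=-\xi p+O(1/z)+o(1),\quad B_\tau=-\lambda p+O(z^{-1/2}),\quad t_\tau=O(1/z). \tag{5}
$$

The limiting arc from $(p,Z)=(v,0)$ is $\xi Z=\psi(v)-\psi(p)$. It ends at $p=v^-$ and lowers $B$ by $\lambda\Delta(v)/\xi$.

## 3. Proof of Theorem 1

Put

$$M=\ln^2\varepsilon,\qquad h_1=\rho^2/\varepsilon^2,\qquad g=\tfrac14\min\big(2|B_H|,\ 2|B_H|-\lambda_0d\big).$$

Thus $2|B_H|-\lambda d\ge4g>0$ for all $\lambda\le\lambda_0$. We first take $\rho$ small and then $\varepsilon$ small. Constants $c,C$ do not depend on $\rho,\varepsilon,\lambda,\delta$. The symbol $o(1)$ refers to $\varepsilon\to0$ with $\rho$ fixed, uniformly in everything else.

Throughout, $\delta\le e^{-M^2/(4\lambda)}$. All orbit arcs considered have $|B|\le2M$ and $P^-/2\le p\le2P$. By (4), the inequality $\delta u\le3M\varepsilon^4$ is preserved. Hence $\delta/x=o(1)$, and $w$ stays in $W=[P^-,7P]$.

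### 3.1. An almost invariant curve

**Lemma 3.** For $|b-\xi|\le c$ there is an analytic curve

$$\Gamma(b)=\big(\tfrac1{2\xi},x_0,y_0\big)+O(|b-\xi|+\varepsilon^2),$$

with bounded derivative and continuous in $\delta$, which satisfies the invariance equation of (1) up to an error $O(e^{-c/\varepsilon_b})$.

*Proof.* We use Neishtadt's iteration [N]. With $X=(a,x,y)$ and $E=\operatorname{diag}(1,\varepsilon^2,\varepsilon^2)$, write (1) as $EX'=f(X,b)$, $b'=\varepsilon_bf_0(X,b)$.

At $b=\xi$, $\delta=0$, the equation $f=0$ is equivalent to

$$(2p-1)y=0,\qquad \mu-\alpha a=py,\qquad x^2=(1+p)y.$$

So $(1/(2\xi),x_0,y_0)$ is a nondegenerate zero. For a small vector $e$, the equation $f=f_0e$ therefore has an analytic solution $X=\Psi(b,e,\delta)$, independent of $\varepsilon$.

Put $\Gamma_0=\Psi(b,0,\delta)$ and $\Gamma_{k+1}=\Psi(b,\varepsilon_bE\,\partial_b\Gamma_k,\delta)$. On complex discs whose radii shrink by $C\varepsilon_b$ per step, Cauchy's estimate gives $|\Gamma_{k+1}-\Gamma_k|\le C\varepsilon_b2^{-k}$. The invariance defect of $\Gamma_{k+1}$ is $\varepsilon_bf_0\,\partial_b(\Gamma_k-\Gamma_{k+1})$. Stop after $\lfloor c/\varepsilon_b\rfloor$ steps. ∎

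A subscript $\Gamma$ denotes the value on $\Gamma$ at the current $b$, and $[f]=f-f_\Gamma$. Put

$$q=[p],\qquad \zeta=[\ln z],\qquad \omega=[w],\qquad Q=q/\varepsilon .$$

With $z_0=x_0+y_0/\kappa$, we have $(p,z,w)_\Gamma=(\frac12,z_0,\frac32)+O(\varepsilon^2M)$.

### 3.2. Energy estimates

Let $Y(\zeta)$ and $N(\zeta)$ be the values of $y$ and $\eta$ at $(z,w)=(z_0e^\zeta,3/2)$. Both are increasing, by (3). Define

$$
H=Q^2+V(\zeta),\qquad V(0)=0,\qquad V_\zeta=\frac{\xi(Y-y_0)}{2N},\qquad r=\varepsilon\sqrt H .
$$

With $\bar\zeta=\min(1,|\zeta|)$ and $\Lambda=1+e^\zeta$,

$$
N\asymp\min(1,e^\zeta),\quad |Y-y_0|\asymp\Lambda\bar\zeta,\quad |V_\zeta|\asymp\bar\zeta e^{|\zeta|},\quad D:=V_\zeta\Big(\frac N{N(0)}-1\Big)\asymp V\asymp\bar\zeta^2e^{|\zeta|}.
$$

We work in the region

$$\mathcal C=\{e^{-M^3/\lambda}\le H\le4h_1,\ \ |\omega|\le4r\}.$$

There $|q|\le r\le2\rho$, $\bar\zeta\le Cr/\varepsilon$ and $\varepsilon^2e^{|\zeta|}\le C\rho^2$. The defect in Lemma 3, and the differences of the terms containing $\delta$, are $O(\varepsilon^{10}r)$.

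Subtract from (2) its values on $\Gamma$. Use $\chi_\Gamma\eta_\Gamma/\varepsilon^2=-B+O(\varepsilon^2)$, which is the $z$-equation on $\Gamma$, and $[b']=O(\varepsilon^2\Lambda(\bar\zeta+r))$. This gives

$$
\begin{aligned}
q'&=-(\alpha+by_\Gamma)q-bp[y]+O(\varepsilon^2\Lambda(\bar\zeta+r)),\\
\zeta'&=2\eta q/\varepsilon^2-B[\eta]/\eta_\Gamma+O(\varepsilon^2\Lambda(\bar\zeta+r)),\\
\varepsilon^2\omega'&=2x(3q-\omega)+\kappa w(q-\omega)+O(\varepsilon M(1+x)r).
\end{aligned}\tag{6}
$$

By (3), we have $\eta=N(1+O(r+\varepsilon^2M))$ and

$$[y]=Y-y_0+O(Yr+\varepsilon^2M\Lambda\bar\zeta),\qquad [\eta]=N-N(0)+O(Nr+\varepsilon^2M\bar\zeta).$$

Hence

$$
\begin{aligned}
q'&=-\tfrac\xi2(Y-y_0)+O(\Lambda r),\\
\zeta'&=2Nq\varepsilon^{-2}(1+O(r))-B\big(N/N(0)-1\big)+O(\bar\zeta+MNr).
\end{aligned}\tag{7}
$$

The leading terms cancel in $H'$. Since $Mr\bar\zeta\le C\varepsilon MH$, we get

$$
H'=-BD+O(\Lambda H),\qquad q'\le C-c\Lambda. \tag{8}
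$$

On $|\omega|=4r$, (6) gives $(\ln|\omega|)'\le-c/\varepsilon^2$, while $|H'|/H\le C(M+\rho^2/\varepsilon^2)$. So *orbits cannot leave $\mathcal C$ through $|\omega|=4r$*.

At $\zeta=0$ we have $r=|q|$. So by (7), *zeros of $\zeta$ in $\mathcal C$ are transversal, and $\zeta'$ has the sign of $q$ there*.

**Lemma 4.** Start in $\mathcal C$ with $H=h\in[\varepsilon^{10},h_1]$ and $|B|=M+O(1)$. The orbit reaches $H=h/2$ if $B>0$, and $H=2h$ if $B<0$. It does so within time $C(\varepsilon\sqrt h+1/M)$ and without reaching the other of these two levels.

Consequently, it passes in that direction between any two levels in $[\varepsilon^{10},2h_1]$ in time $O(\rho)$. Meanwhile $B$ changes by $O(\rho)$ and $\zeta$ has $O(\rho/\varepsilon)$ zeros.

*Proof.* Consider the virial $I=q(1-e^{-\zeta})$. It satisfies $|I|\le C(\varepsilon+r)H$. By (7),

$$(1-e^{-\zeta})q'=O(V+r^2),\qquad qe^{-\zeta}\zeta'\ge cQ^2/\Lambda-CMr\bar\zeta e^{-\zeta}-CMr^2/\Lambda .$$

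Using $r^2\le C\rho^2H/\Lambda$ and $\bar\zeta e^{-\zeta}\le C(V+\sqrt V/\Lambda)$, we obtain

$$I'\ge cH/\Lambda-C(1+Mr)V. \tag{9}$$

Take a time interval of length $\ell$ on which $h/2\le H\le2h$ and $|B|\ge M/2$. Put $r_h=\varepsilon\sqrt h$. By (8), $\int\Lambda\le C(\ell+r_h)$. Since $1/\Lambda\ge2k-k^2\Lambda$ for every $k$, a small fixed $k$ gives $\int1/\Lambda\ge c\ell-Cr_h$. Integrating (9) now yields

$$\ell h\le C(\varepsilon+r_h)h+C(1+Mr_h)\int V. \tag{10}$$

By (8) and (10), and because $\rho$ is small and $M$ is large,

$$
-\operatorname{sgn}(B)\,(H_{\rm end}-H_{\rm start})\ge cM\!\int\! V-Ch(\ell+r_h)\ge c'M\!\int\! V-C\rho h .
$$

So $H$ moves by at most $C\rho h$ in the wrong direction, and $\int V\le Ch/M$. Then (10) gives $\ell\le C(r_h+1/M)$.

Summing over the $O(|\ln\varepsilon|)$ dyadic levels gives total time $O(\rho+|\ln\varepsilon|/M)=O(\rho)$. Since $|B'|\le C\Lambda$, (8) shows that $B$ changes by $O(\rho)$. This also justifies the assumption $|B|\ge M/2$.

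Finally, for $\zeta\le0$, (7) and $r\le|q|+C\bar\zeta$ give $|Q'|+|\zeta'|\le C(|Q|+|\zeta|)/\varepsilon$. The argument of $Q+i\zeta$ thus moves at speed $O(1/\varepsilon)$, and each complete excursion into $\zeta<0$ takes time at least $c\varepsilon$. ∎

### 3.3. The delayed Hopf passage

Put

$$A_1=\tfrac12\xi y_0(1+j),\quad A_2=\frac{2y_0}{z_0},\quad A_3=2x_0+\tfrac32\kappa,\quad \nu=\sqrt{A_1A_2},\quad L=\frac\nu{\pi\sigma\lambda\varepsilon}.$$

**Lemma 5.** Start in $\mathcal C$ with $H=\varepsilon^{10}$ and $B=B_1=M+O(1)$. The orbit stays in $\mathcal C$ until it first reaches $H=\varepsilon^9$, which happens at $B=2B_H-B_1+o(1)$. Until then $B'=-\lambda(\sigma+O(\varepsilon^2M))$, and the number of turns made on reaching level $B$ is $\frac L2(B_1-B+o(1))$.

*Proof.* The formula for $B'$ follows from (2). Put $\Omega=\omega/\varepsilon$. Linearise (6) using (3), noting that $J=j$ at $(z_0,3/2)$ and $\alpha+\xi y_0=2\xi\mu$. For $H\le2\varepsilon^9$, with errors $O(\varepsilon M\sqrt H)$ in each line,

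$$
\begin{aligned}
Q'&=-A_1\zeta/\varepsilon-2\xi\mu Q+\tfrac13\xi y_0j\,\Omega,\\
\zeta'&=A_2Q/\varepsilon-jB\zeta,\\
\varepsilon^2\Omega'&=-A_3\big(\Omega-(3-2j)Q\big).
\end{aligned}\tag{11}
$$

Set $\tilde\Omega=\Omega-(3-2j)Q$ and $\tilde Q=Q+\varepsilon^2\xi y_0j\tilde\Omega/(3A_3)$. With errors of the same size,

$$\tilde Q'=-A_1\zeta/\varepsilon+jB_H\tilde Q,\qquad \zeta'=A_2\tilde Q/\varepsilon-jB\zeta,\qquad \varepsilon^2\tilde\Omega'=-A_3\tilde\Omega .$$

Write $\sqrt{A_2}\,\tilde Q+i\sqrt{A_1}\,\zeta=Re^{i\theta}$. Then $R^2\asymp H$ and

$$\theta'=\nu/\varepsilon+O(M),\qquad (\ln R)'=jB_H\cos^2\theta-jB\sin^2\theta+O(\varepsilon M).$$

For $\hat R=R\exp\big(-\varepsilon j(B_H+B)\sin(2\theta)/(4\nu)\big)$ this becomes

$$(\ln\hat R)'=\tfrac j2(B_H-B)+O(\varepsilon M^2). \tag{12}$$

Integrating,

$$\ln\frac H{\varepsilon^{10}}=\frac{B_1-B}{\lambda\sigma}\Big(\frac j2(2B_H-B_1-B)+O(\varepsilon M^2)\Big)+O(1).$$

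So $H\ge e^{-CM^2/\lambda}$, and the orbit stays in $\mathcal C$. The exit level follows because $|\ln\varepsilon|=o(M)$. Integrating $\theta'$ gives the number of turns. ∎

### 3.4. The global itinerary

Consider the box

$$\mathcal N=\{\zeta=0,\ |p-P|\le\rho,\ |B-M|\le g,\ w\in W\}.$$

Its *top* and *bottom* faces are $B=M+g$ and $B=M-g$. Follow the orbit of a point of $\mathcal N$ with $B=B_0$.

*Spike.* The error terms in (5) are bounded, and they are $o(1)$ where $Z\ge\varepsilon$. Since $Z_\tau\ne0$ at both ends of the limiting arc, the $\tau$-time spent in $Z<\varepsilon$ is $O(\varepsilon)$. So the orbit returns transversally to $\zeta=0$ after time $o(1)$, with $p=P^-+O(\rho)$ and $B=B_0-\lambda\Delta(P)/\xi+O(\rho)$.

*Recovery.* While $\chi\le-\rho$, (4) shows that $u$ exceeds $\sqrt\varepsilon$ after time $o(1)$ and then stays in $[\sqrt\varepsilon,C/M]$. After a further time $o(1)$,

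$$p'=\alpha(P-p)+o(1),\qquad w=1+p+o(1),\qquad r^2=q^2+O(u)=q^2+o(1).$$

Thus $H$ falls to $h_1$ when $q=-\rho+o(1)$. At that moment $\omega=q+o(1)$, so the orbit is in $\mathcal C$, and $B=B_0-\lambda d+O(\rho)$.

*Small oscillations.* Apply Lemma 4, then Lemma 5, then Lemma 4 again. We obtain successive first times $t_1<t_2<t_3$ at which $H$ equals $\varepsilon^{10}$, $\varepsilon^9$ and $h_1$. We have $t_1=O(1)$ and

$$B(t_3)=-B_0+2B_H+\lambda d+O(\rho)\le-M-3g+O(\rho). \tag{13}$$

For $t_1\le t\le t_3$, the number of turns in $(0,t]$ is

$$\tfrac L2\big(B_0-\lambda d-B(t)+O(\rho)\big). \tag{14}$$

**Lemma 6 (final flight).** Let $\delta\le e^{-M^3/\lambda}$. Start with $\zeta\le0$, $h_1/4\le H\le4h_1$ and $B=B_*\in[-M-C,\,-M-\frac52g]$. Stop at the first zero of $\zeta$, not counting an initial downward crossing, or when $B=M+2g$.

(i) Outside at most two time intervals of length $o(1)$, we have $z\le\varepsilon^{3/2}$. If the orbit stops at $\zeta=0$, the crossing is transversal and upward. If moreover $B\ge0$ there, then $p=P+o(1)$.

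(ii) If initially $\zeta=0$ and $q<0$, the orbit reaches $B=M+2g$ with $\zeta<0$.

*Proof.* Measure time from the start. For $t\le CM/\lambda$, (4) gives $u\le e^{CM^2/\lambda}$, so the $\delta$-term in (4) is negligible.

(i) Initially $u+\chi^2\ge c\rho^2$. In the strip $u\le\sqrt\varepsilon$, if $|\chi|\ge c\rho$, then $u$ moves at speed at least $c'\rho$ in the direction $-\operatorname{sgn}\chi$. So an orbit starting in the strip either stops transversally or leaves the strip, within time $o(1)$.

Outside the strip, $z\le\varepsilon^{3/2}$. There $\chi'\asymp1$ until $p$ reaches $(P+\frac12)/2$, which takes bounded time. Afterwards $p$ stays above this value. During that bounded time $B<-M/2$, so (4) shows that

$$u+k_-\min(\chi,0)^2+k_+\max(\chi,0)^2$$

is nondecreasing, for a small constant $k_->0$ and a large constant $k_+$.

Hence $|\chi|\ge c\rho$ at any return to the strip. Since $u'\le0$ there, in fact $\chi\ge c\rho$. The orbit then reaches $\zeta=0$ transversally in time $o(1)$. By (4), $B=B_*+\lambda t+o(1)$ and $p-P=O(e^{-\alpha t})+o(1)$ throughout. This proves (i).

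(ii) Let $\Phi(t)=\int_0^t(B+\delta u/\varepsilon^4)=t\big(\frac12(B_*+B(t))+o(1)\big)$. Then

$$ue^{\Phi}=u(0)-\int_0^t\chi me^{\Phi}. \tag{15}$$

We have $\chi\le-c\rho$ for a time $c\rho$. This interval contributes at least $c\rho/M$ to the right side.

While $B\le0$ we have $\Phi\le-Mt/3$. Afterwards $t\ge cM$ and $\Phi\le-gt/5$. So the rest of the integral is $O(e^{-c\rho M})$. Therefore $u\ge c\rho M^{-1}e^{-\Phi}>\sqrt\varepsilon$ for $t\ge c\rho$. ∎

### 3.5. Proof of Theorem 1(a)

Let

$$\mathcal A=\{n\in\mathbb Z:\ |n/L-(M-\lambda d-B_H)|\le g/2\},\qquad t_0=\frac{3M}{2\lambda\sigma}.$$

Fix $n\in\mathcal A$. For $X\in\mathcal N$, let $s^+$ be the time of the $n$-th turn after time $0$, and let $s^-$ be the time of the $n$-th downward zero of $\zeta$, when they exist.

For every $X$ we have $t_1<t_0<t_2$, and $B<0$ on $[t_0,t_3]$. By (14), only about $3n/4$ turns precede $t_0$.

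Let $O_n$ be the set of $X\in\mathcal N$ for which $s^\pm$ exist and

$$H<h_1\ \text{ on }[t_0,s^-],\qquad B<M+2g\ \text{ on }[s^-,s^+].$$

For such $X$, all zeros of $\zeta$ up to $s^+$ are transversal, by §3.2 and Lemma 6(i). So $O_n$ is open in $\mathcal N$, and $s^\pm$ are continuous on it.

By (13) and (14), the number of turns up to $t_3$ is $L(B_0-\lambda d-B_H+O(\rho))$. Therefore:

- the top face lies in $O_n$, with $s^+<t_3$ and $B(s^+)<0$;
- the bottom face is disjoint from $O_n$.

**The set $C_n=\{X\in O_n:B(s^+)\le M+g\}$ is closed.** Let $X_k\in C_n$ converge to $X$. The times $s^\pm(X_k)$ are bounded, so we may assume that they converge to limits $\bar s^\pm$.

On the orbit of $X$ we have $H\le h_1$ on $[t_0,\bar s^-]$. Its zeros up to $\bar s^-$ are therefore transversal, and $\bar s^-=s^-(X)<\bar s^+$. Moreover $\zeta(\bar s^+)=0$, and on $[\bar s^-,\bar s^+]$ we have $\zeta\le0$ and $B\le M+g+o(1)$.

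Suppose $H=h_1$ somewhere in $[t_0,\bar s^-]$. Lemma 4 and (13) then give

$$h_1/2\le H(s^-)\le h_1,\qquad B(s^-)\le-M-3g+O(\rho). \tag{16}$$

By Lemma 6(ii), $\zeta$ has no further zero before $B=M+2g$. This is a contradiction, so $s^-<t_3$. The next zero after $s^-$ is transversal, by §3.2 or Lemma 6(i), and so equals $\bar s^+$. Thus $X\in C_n$.

**Stretching.** Put $K_n=\{X\in C_n:B(s^+)\ge M-g\}$, and let $\Pi(X)$ be the position at time $s^+$. On $K_n$ we have $s^-<t_3<s^+$. By Lemma 6(i), $\Pi(X)\in\mathcal N$. The arc from $X$ to $\Pi(X)$ is a cycle of type $1^{n-1}$, and $\Pi$ is the first return to $\mathcal N$. So the compact sets $K_n$ are pairwise disjoint.

A path in $\mathcal N$ from top to bottom starts in $C_n$ with $B(s^+)<0$ and ends outside $O_n$. Since $C_n$ is closed and $O_n$ is open, the path reaches $B(s^+)=M+g$ before leaving $C_n$. Hence *every path joining the two faces has a subpath in $K_n$ whose image under $\Pi$ joins the two faces*.

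**Symbolic dynamics.** We use the cutting-surface argument of Pireddu and Zanolin [PZ]. Given $n_0,\dots,n_{k-1}\in\mathcal A$, let $S$ be the compact set of $X$ such that $\Pi^iX\in K_{n_i}$ for $0\le i<k$ and $B(\Pi^kX)=B(X)$. It is disjoint from both faces. By iterated stretching and the intermediate value theorem, it meets every path joining them.

Define $\varphi=\operatorname{dist}(\cdot,S)$ on the component of $\mathcal N\setminus S$ containing the top face, and $\varphi=-\operatorname{dist}(\cdot,S)$ elsewhere. Extend the $p$- and $w$-components of $\Pi^k|_S$ to continuous functions $\hat p,\hat w$ on $\mathcal N$, with values in $[P-\rho,P+\rho]$ and $W$.

The Poincaré–Miranda theorem gives a zero of $(\varphi,\hat p-p,\hat w-w)$. It lies in $S$, so it is a periodic point with the prescribed itinerary.

The points with a full orbit in $\bigcup_nK_n$ form a compact invariant set. The itinerary map on it is continuous, and its image contains all periodic sequences. It is therefore onto $\mathcal A^{\mathbb Z}$. ∎

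### 3.6. Proof of Theorem 1(b)

Now fix $\varepsilon$ and let $\lambda\to0$. An exponentially small source will fix the end of the flight (compare [KS, BH]). Take $\delta=e^{-\beta^2/(2\lambda)}$ with $|\beta-M|\le\frac32g$, and let

$$\mathcal R=\{B=B_s:=-M-2g,\ \ |p-P|\le\rho,\ \ w\in W,\ \ \delta/(3M\varepsilon^2)\le z\le e^{-gM/(4\lambda)}\}.$$

**Contraction from $\mathcal R$ to $\zeta=0$.** While $z\le\varepsilon^{3/2}$, use $B/\lambda$ as time. Up to terms that are $O_\varepsilon(z)$ together with their derivatives in $(p,\ln z,\ln w)$,

$$
\dot p=b\mu-\alpha p+\frac{\varepsilon_bp}b,\qquad (\ln z)^{\cdot}=B+\frac\delta{\varepsilon^2z},\qquad (\ln w)^{\cdot}=\frac{\kappa(1+p-w)+2\delta/z}{\varepsilon^2}+2B. \tag{17}
$$

As long as $\int z=O_\varepsilon(1)$, variation of constants gives

$$z\asymp_\varepsilon z(B_s)\,e^{(B^2-B_s^2)/(2\lambda)}+\frac\delta\lambda\int_{B_s}^Be^{(B^2-s^2)/(2\lambda)}\,\mathrm ds .$$

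So $z\le e^{-cM/\lambda}$ up to $B=M-2g$. Afterwards $(\ln z)'\ge M/2$, so $\int z$ indeed stays bounded. The orbit reaches $\zeta=0$ with $B=\beta+o(1)$ and $p=P+o(1)$.

The variational equation of (17) is triangular. Its diagonal entries are $-\alpha+O(\varepsilon_b)$, $-\delta/(\varepsilon^2z)$ and $-\kappa w/\varepsilon^2$. Its only other entries are bounded and lie in the last row. The omitted terms are integrable, so the true propagator is $O_\varepsilon(1)$ on every subinterval.

From $B=B_s$ to $B=0$, the equation for $\ln z$ gives

$$\int\frac\delta{\varepsilon^2z}\ge\ln\delta+\frac{B_s^2}{2\lambda}-O_\varepsilon(1)\ge\frac{cM}\lambda .$$

So the first two components of a variation are contracted by $e^{-cM/\lambda}$ on $0\le B\le M-2g$. The third is then contracted by such a factor at $B=M-2g$. Up to that level the omitted terms are also $O(e^{-cM/\lambda})$.

The box $\mathcal R$ has diameter $O(M^2/\lambda)$ in these coordinates. Hence both the derivative of the map $\mathcal R\to\{\zeta=0\}$ and the diameter of its image are at most $e^{-cM/\lambda}$.

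**Choice of $\delta$.** Let $X(\delta)$ be the image of a fixed point of the box $\mathcal R$, chosen independently of $\delta$. As $\beta$ decreases, $X(\delta)$ traces a path that crosses $\mathcal N$ from top to bottom.

The open condition "$H<h_1$ on $[t_0,s^-]$" holds at the top and fails at the bottom. Fix $\delta$ at its first failure. As in §3.5, (16) holds.

The level $B_s$ is reached within time $C/\lambda$ after $s^-$, and until then the $\delta$-term in (4) is negligible. So (15) shows that the orbit arrives in $\mathcal R$. The same holds for all orbits that are close to it at time $s^-$.

**Expansion from $\mathcal N$ to $\mathcal R$.** Arcs of bounded duration and changes of section contribute factors $O_\varepsilon(1/\lambda)$. The flight to $\mathcal R$ contributes $O_\varepsilon(1)$, by (17).

In the Hopf passage, use $B$ as independent variable. Variations then satisfy (11), with errors $O(\varepsilon M)$ times their norm. For a variation, $\max(\hat R,|\tilde\Omega|)$ grows at most at the rate (12), because $|\tilde\Omega|$ decays at rate $c/\varepsilon^2$ whenever it is the larger of the two. Comparing with (12) for the orbit itself bounds the expansion, at every stage of the passage, by $O_\varepsilon(e^{C\varepsilon M^3/\lambda})$.

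The total expansion is therefore at most $e^{1/\lambda}$. Orbits from the ball of radius $e^{-2/\lambda}$ about $X(\delta)$ stay close to that of $X(\delta)$. The return map sends this ball into itself, with derivative at most $e^{(1-cM)/\lambda}<1$. Its fixed point gives a stable cycle of type $1^{n-1}$, which persists for nearby $\delta$. ∎

## 4. The limiting return map

We turn to Theorem 2. The auxiliary notation of §3 is no longer in force. Fix $\lambda>0$, let $\gamma=\lambda/\xi$, and put

$$
\phi(p)=\frac{2p-1}{1+p},\qquad p_v(t)=P-(P-v^-)e^{-\alpha t},\qquad I(T;v,\beta)=\int_0^T\phi(p_v(t))\,e^{\beta t+\lambda t^2/2}\,\mathrm dt .
$$

The integrand changes sign once, from negative to positive. So $I$ has exactly one positive zero $T$, and it is simple. Define

$$F(v,\beta)=\big(\bar v,\ \beta+\lambda T-\gamma\Delta(\bar v)\big),\qquad \bar v=p_v(T). \tag{18}$$

Here $v$ is the value of $p$ before a spike and $\beta$ is the value of $B$ after it. Up to analytic changes of coordinates, $F$ is the transition map of

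$$u'=-Bu-\phi(p),\qquad p'=\alpha(P-p),\qquad B'=\lambda \tag{19}$$

from $\{u=0,\ p<\frac12\}$ to $\{u=0,\ p>\frac12\}$. It is thus an analytic embedding of the half-plane $v>1/2$.

On the section $p=1/2$ at the top of a spike, use coordinates $(v,\beta,w)$, where $\xi Z=\psi(v)-\psi(\frac12)$ and $\beta=B-\gamma(\frac12-v^-)$. Let $\Pi$ be the map of (1) from this section to the top of the next spike.

**Proposition 7.** For every $k$, as $\varepsilon\to0$ and $\delta/\varepsilon^4\to0$,

$$\Pi(v,\beta,w)\to\big(F(v,\beta),\tfrac32\big)\quad\text{in }C^k$$

on compact sets of $(v,\beta,w,\gamma)$.

*Proof.* **A derivative bound.** Consider a system

$$U_s=\varpi(s)f(s,U,\omega),\qquad \omega_s=\Lambda(s)h(s,U,\omega),$$

with $\omega$ scalar, $\varpi,\Lambda>0$ and $\int\varpi\le C$. Suppose that, along the solutions, $h_\omega\le-c$ and the $(U,\omega)$-derivatives of $f,h$ of each order are bounded. Then the derivatives of the solution with respect to initial data are bounded, independently of $\Lambda$ and of the length of the interval.

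Indeed, by induction on the order, such a derivative $(U_*,\omega_*)$ satisfies

$$|U_*|_s\le C\varpi(1+|U_*|+|\omega_*|),\qquad |\omega_*|_s\le\Lambda\big(C+C|U_*|-c|\omega_*|\big).$$

The second inequality gives $|\omega_*(s)|\le C(1+\sup_{s'\le s}|U_*(s')|)$. Gronwall's inequality then applies to the first.

**The stages.** Fix a small $\vartheta>0$ and cut the orbit at $Z=\vartheta$, $z=1/\vartheta$, $z=\vartheta$ and $u=\vartheta$. Call $\varepsilon^2/\vartheta\le z\le\vartheta/\varepsilon^2$ the *layer*.

In the layer, $\varepsilon^2z'=y(2p-1+O(\vartheta))$. The orbit enters it with $p$ bounded away from $1/2$, so $s=\pm\ln z$ serves as forward time. Then

$$(p,B)_s=O(\varpi),\qquad \varpi=\varepsilon^2(z+1/z),\qquad \int\varpi\,\mathrm ds\le2\vartheta. \tag{20}$$

In particular, $p$ stays away from $1/2$ across the layer. From (2) we obtain:

| stage | time | $\omega$ | derivative of $\omega$ |
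|---|---|---|---|
| $u\ge\vartheta$ | $t$ | $\ln w$ | $\varepsilon^{-2}\big[\kappa(1+p-w)+O(\varepsilon^2)\big]$ |
| $\varepsilon^2/\vartheta\le z\le\vartheta$ | $s$ | $-1/w$ | $z^{-1}\big[\kappa(1+p-w)/\lvert2p-1\rvert+O(\vartheta)\big]$ |
| $1/\vartheta\le z\le\vartheta/\varepsilon^2$ | $s$ | $\sqrt w$ | $z^{1/2}\big[(3p-w)/(\sqrt\kappa\,\lvert2p-1\rvert)+O(\sqrt\vartheta)\big]$ |
| $Z\ge\vartheta$ | $\tau$ | $\sqrt w$ | $\varepsilon^{-1}\big[(3p-w)/\sqrt{\kappa Z}+O(\varepsilon)\big]$ |

These estimates and (20) also hold for derivatives in the dependent variables and in $\gamma$, by the analytic extensions of $m$ and $\eta$ in §2.

**Uniform convergence.** In the first stage, $w-(1+p)\to0$ outside an initial time interval of length $o(1)$, so (4) converges to (19). In the last stage, $w-3p\to0$ in the same sense, and (5) applies. By (20), the layers change $(p,B)$ by $O(\vartheta)$. Letting $\varepsilon,\delta/\varepsilon^4\to0$ and then $\vartheta\to0$ gives convergence in $C^0$.

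**Derivatives.** Keep $\vartheta$ fixed. The derivative bound applies to each row of the table. The remaining stage $\vartheta\le z\le1/\vartheta$ is a regular equation on a bounded $s$-interval.

In the first and last rows, rescale time to $[0,1]$ and include the duration among the variables $U$. The actual duration is then determined by a uniformly transversal condition on $u$, $Z$ or $p$. By the implicit function theorem, its derivatives are bounded too.

So $\Pi$ is bounded in $C^{k+1}$, and the Arzelà–Ascoli theorem gives convergence in $C^k$. ∎

## 5. A homoclinic tangency

We now study $F$ as $\lambda\to0$. In this section "smoothly" means in every $C^k$ on compact sets, jointly in $\gamma$.

### 5.1. Three kinds of flight

For $\beta<0$ let

$$I_\infty(v,\beta)=\int_0^\infty\phi(p_v(t))e^{\beta t}\,\mathrm dt .$$

It is negative for very negative $\beta$ and tends to $+\infty$ as $\beta\uparrow0$. Let $p_v(t_v)=1/2$. At a zero of $I_\infty$,

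$$\partial_\beta I_\infty=\int_0^\infty(t-t_v)\,\phi(p_v(t))e^{\beta t}\,\mathrm dt>0 .$$

Also $\partial_vI_\infty<0$, because $v^-$ decreases with $v$. So there is a unique zero $\beta=-\theta(v)$, and $\theta'<0$.

**Short flights: $\beta>-\theta(v)$.** The zero $T$ is finite at $\lambda=0$, so $F$ extends analytically to $\lambda=0$. The same identity, on $[0,T]$, gives $\partial_\beta T<0$.

Let $f(\beta)$ be the value of $\bar v$ for $v=P$ and $\lambda=0$. Put $\theta_0=\theta(P)$. Then $f'<0$, and $f(\beta)\to P$ as $\beta\downarrow-\theta_0$.

**Canard flights.** On $\{0<\tau<-2\beta\}$,

$$I(\tau/\lambda;v,\beta)\to I_\infty(v,\beta)\quad\text{smoothly in }(\tau,v,\beta). \tag{21}$$

Indeed, the exponent is at most $-ct$ on the range of integration, and derivatives falling on the endpoint are exponentially small.

**Long flights: $\beta<-\theta(v)$.** For $\tau$ near $-2\beta$, split the integral at $t=-\beta/\lambda$, and substitute $t=\tau/\lambda-s$ in the second part. The same domination gives

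$$I(\tau/\lambda)=I_\infty+o(1)+e^{(\beta\tau+\tau^2/2)/\lambda}\Big(\frac{\phi(P)}{\beta+\tau}+o(1)\Big),$$

with both errors tending to $0$ smoothly. As $I_\infty<0$, the equation $I=0$ becomes $\beta\tau+\tau^2/2=O(\lambda)$ in $C^k$. Hence

$$F(v,\beta)\to(P,\,-\beta-\gamma\Delta(P))\quad\text{smoothly.} \tag{22}$$

### 5.2. The tangency

Put $v_1=f(\theta_0)<P$ and $\theta_1=\theta(v_1)>\theta_0$, and let

$$\gamma_0=\frac{\theta_0+\theta_1}{\Delta(v_1)}.$$

**Proposition 8.** For small $\lambda$, the family $\gamma\mapsto F$ generically unfolds a quadratic homoclinic tangency of a period-two saddle, at some $\gamma_\lambda\to\gamma_0$. As $\lambda\to0$, the stable multiplier tends to $0$ and the unstable multiplier tends to a finite limit less than $-1$.

*Proof.* **The saddle.** The function

$$K(\beta,\gamma)=\beta-\gamma\Delta(f(\beta))+\theta(f(\beta))$$

has $K_\beta>0$, $K_\gamma<0$ and $K(\theta_0,\gamma_0)=0$. Near $\gamma_0$, its zero $\beta_c(\gamma)$ therefore satisfies $\beta_c(\gamma_0)=\theta_0$ and $\beta_c'>0$.

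For $-\theta_0<\beta<\beta_c$, the point $(P,\beta)$ makes a short flight and then a long one. Near such a point, $F^2$ converges smoothly to a map with values in the line $v=P$. On that line the limit is

$$G(\beta)=-\beta+\gamma\Delta(f(\beta))-\gamma\Delta(P),\qquad G'<-1 .$$

At $\gamma_0$, the limits of $G$ at $-\theta_0$ and $\theta_0$ are, respectively, $\theta_0$ and a number below $-\theta_0$. So $G$ has a fixed point $\beta_*\in(-\theta_0,\theta_0)$, and the successive preimages of $-\theta_0$ lie in this interval and converge to $\beta_*$.

The fixed point continues to a saddle of $F^2$, with multipliers tending to $0$ and $G'(\beta_*)$. Its local invariant manifolds converge smoothly, since the stable manifold theorem does not require the limit map to be invertible. Iterating finitely many times, we find that $W^u$ contains a graph

$$v=P+o(1),\qquad \beta\text{ near }-\theta_0, \tag{23}$$

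where the error tends to $0$ smoothly.

**The stable manifold.** The local stable manifold is transverse to $v=P$ at $(P,\beta_*)$. Since $\gamma_0\Delta(P)>2\theta_0$, the flight from $(P,-\beta_*-\gamma\Delta(P))$ is long. By (22), near this point $W^s$ contains a curve $S(v,\beta)=0$, where $S$ converges smoothly to a function with $S_\beta\ne0$.

Pull this curve back by solving

$$I(\tau/\lambda;v,\beta)=0,\qquad S\big(\bar v,\ \beta+\tau-\gamma\Delta(\bar v)\big)=0,\qquad \bar v=p_v(\tau/\lambda),$$

for $(\beta,\tau)$ near $(-\theta_1,\theta_1-\beta_*)$, with $v$ near $v_1$. Since $0<\theta_1-\beta_*<2\theta_1$, (21) applies. The limiting Jacobian in $(\beta,\tau)$ is triangular and invertible. So $W^s$ contains a graph converging smoothly to $\beta=-\theta(v)$ near $v_1$.

Pull back twice more: through the short flight from $(P,\theta_0)$, and through the long flight from $(P,-\theta_0-\gamma_0\Delta(P))$. The limiting equation is $K(-\beta-\gamma\Delta(P),\gamma)=0$. Thus $W^s$ contains a graph

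$$\beta=s(v,\gamma),\quad v\text{ near }P,\qquad s\to-\beta_c(\gamma)-\gamma\Delta(P)\ \text{ smoothly.} \tag{24}$$

**The fold.** We parametrise part of the image of (23) by the flight time $T$, in the range

$$\frac{\ln(1/\lambda)}{2\max(\alpha,\theta_0)}\le T\le\frac{2\ln(1/\lambda)}{\min(\alpha,\theta_0)} .$$

Uniformly in these $T$, the restriction of $I$ to (23) converges to $I_\infty(P,\beta)$ smoothly in $(\beta,\gamma)$. So $I=0$ defines $\beta(T,\gamma)=-\theta_0+o(1)$, with $\beta_\gamma=o(1)$.

Put $E=e^{\beta T+\lambda T^2/2}$. Then

$$I_T=(\phi(P)+o(1))E,\qquad I_{TT}=(-\theta_0\phi(P)+o(1))E,\qquad I_{T\beta}=O(TE)=o(1).$$

Let $c_1=\phi(P)/\partial_\beta I_\infty(P,-\theta_0)>0$ and $c_2=\alpha\Delta(P)>0$. Implicit differentiation gives

$$\beta_T\sim-c_1E,\qquad \beta_{TT}\sim c_1\theta_0E,\qquad \bar v_T\sim c_2e^{-\alpha T},\qquad \bar v_{TT}\sim-\alpha c_2e^{-\alpha T}.$$

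In particular, the image is a regular curve in $W^u$. Its displacement from (24) is

$$\mathcal D(T,\gamma)=\beta+\lambda T-\gamma\Delta(\bar v)-s(\bar v,\gamma).$$

With $c_3=\gamma\Delta'(P)c_2>0$,

$$
\begin{aligned}
\mathcal D_T&=\lambda-(c_1+o(1))E-(c_3+o(1))e^{-\alpha T},\\
\mathcal D_{TT}&=(c_1\theta_0+o(1))E+(\alpha c_3+o(1))e^{-\alpha T}>0 .
\end{aligned}
$$

The derivative $\mathcal D_T$ is negative at the left end of the range and positive at the right end. So $\mathcal D(\cdot,\gamma)$ has a unique, nondegenerate minimum.

Uniformly in $T$,

$$\mathcal D=\beta_c(\gamma)-\theta_0+o(1),\qquad \mathcal D_\gamma=\beta_c'(\gamma)+o(1)>0 .$$

The minimum value therefore crosses zero with positive speed at some $\gamma_\lambda\to\gamma_0$. This is a generically unfolding quadratic tangency. ∎

### 5.3. Proof of Theorem 2

We use the following known result: [MV, Theorems 2.1 and B], with [BY, BV] for the SRB measure. See also [WY], and [C, §3] for a summary.

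> Let a smooth one-parameter family of planar diffeomorphisms generically unfold a quadratic homoclinic tangency of a periodic saddle. Suppose that the multipliers satisfy $|\Lambda_s\Lambda_u|<1$ and have no resonance $|\Lambda_s^k\Lambda_u^l|=1$ up to a certain fixed order. Then some iterate, restricted to a small box and parameter interval and rescaled, is a Hénon-like family. For a positive measure set of parameters, a Hénon-like family has a strange attractor carrying an ergodic SRB measure with one positive and one negative exponent.

Being Hénon-like is defined by inequalities on derivatives of order at most three, and the rescaling yields them with room to spare. So the conclusion also holds for all families sufficiently $C^k$-close to the given one, with $k$ large.

Fix $\lambda$ small. Proposition 8 supplies the tangency. The multiplier conditions hold because $\Lambda_s\to0$ while $\Lambda_u$ stays bounded.

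Choose a closed disc in $\{v>1/2\}$ whose interior contains the box and its finitely many relevant images. Extend $F$ from this disc to a family of diffeomorphisms of the plane that are affine outside a compact set. Extend $\Pi-(F,\frac32)$ by a cutoff, and treat $\gamma$ as a constant variable.

For the map $(F,\frac32)$, the surface $w=3/2$ is invariant and the normal derivative is zero. By Proposition 7 and the graph transform [HPS], for small $\varepsilon$ and $\delta/\varepsilon^4$ the extended map $\Pi$ has an attracting invariant $C^k$ graph close to this surface. The family induced on the graph is $C^k$-close to $F$.

Hence $\Pi$ has a Hénon-like strange attractor with an ergodic SRB measure, for a positive measure set of $\gamma$. The exponent normal to the graph is negative, so this is a hyperbolic SRB measure of the three-dimensional map $\Pi$. Its basin has positive volume by [PS]. Suspension gives the corresponding statements for the flow (1).

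Finally, fix admissible $\varepsilon,\delta>0$. The map $\Pi$ depends analytically on all seven parameters, so the same argument applies to all small translates of our parameter arc. Translates in transverse directions foliate an open set. By Fubini's theorem, the set of parameters with a strange attractor is not null. The map from rate constants to parameters is a surjective submersion, so the same holds in $(0,\infty)^9$. ∎

## References

[BH] M.-M. Beldiman, A.-D. Halanay, *Siphon faces in slow–fast mass-action networks*, arXiv:2611.21420.

[BV] M. Benedicks, M. Viana, *Solution of the basin problem for Hénon-like attractors*, Invent. Math. 143 (2001).

[BY] M. Benedicks, L.-S. Young, *Sinai–Bowen–Ruelle measures for certain Hénon maps*, Invent. Math. 112 (1993).

[C] T. Caby, *Existence of SRB measures for some Rössler systems*, arXiv:2611.23279.

[DKO] M. Desroches, B. Krauskopf, H. M. Osinga, *The geometry of mixed-mode oscillations in the Olsen model for the peroxidase–oxidase reaction*, Discrete Contin. Dyn. Syst. S 2 (2009).

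[GWY] J. Guckenheimer, M. Wechselberger, L.-S. Young, *Chaotic attractors of relaxation oscillators*, Nonlinearity 19 (2006).

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[K+] C. Kuehn, N. Berglund, C. Bick, M. Engel, T. Hurth, A. Iuorio, C. Soresina, *A general view on double limits in differential equations*, Physica D 431 (2022); arXiv:2106.01160.

[KS] C. Kuehn, P. Szmolyan, *Multiscale geometry of the Olsen model and non-classical relaxation oscillations*, J. Nonlinear Sci. 25 (2015); arXiv:1403.5658.

[MV] L. Mora, M. Viana, *Abundance of strange attractors*, Acta Math. 171 (1993).

[N] A. I. Neishtadt, *Persistence of stability loss for dynamical bifurcations I*, Differential Equations 23 (1987).

[O] L. F. Olsen, *An enzyme reaction with a strange attractor*, Phys. Lett. A 94 (1983).

[PS] C. Pugh, M. Shub, *Ergodic attractors*, Trans. Amer. Math. Soc. 312 (1989).

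[PZ] M. Pireddu, F. Zanolin, *Cutting surfaces and applications to periodic points and chaotic-like dynamics*, arXiv:0704.2328.

[WY] Q. Wang, L.-S. Young, *Strange attractors with one direction of instability*, Comm. Math. Phys. 218 (2001).
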